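\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inth}{{\textstyle\int}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pdim}{projdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PIdeg}{PI.deg}

\begin{document}

\title{A Short Proof of the Homological Maschke Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Wu and Zhang characterized the regular noetherian affine PI Hopf
algebras by two conditions on the homological integral. We prove their
theorem by splitting the trivial module off a module of finite
projective dimension. The argument applies to every noetherian
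Artin-Schelter Gorenstein Hopf algebra, and it shows that the second
condition is redundant, which answers a question of theirs. We also
give a short proof of their structure theorem for prime regular Hopf
algebras of Gelfand-Kirillov dimension one.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $k$ is an arbitrary field and $H$ is a Hopf $k$-algebra with
counit $\epsilon$. When $H$ is finite dimensional, Maschke's theorem in
the form of Larson and Sweedler \cite{LS} says that $H$ is semisimple
exactly when $\epsilon$ does not vanish on the integrals of $H$. Lu, Wu
and Zhang \cite{LWZ} carried this over to infinite dimensions. To an
Artin-Schelter Gorenstein (or AS-Gorenstein) Hopf algebra of injective
dimension $d$ they attached a $1$-dimensional module $\inth^r$, the
right homological integral [Section \ref{sec1}], and they considered two
conditions:

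\smallskip

(Cond1) $\Ext^d_H(\inth^r,\epsilon):
\Ext^d_H(\inth^r,H)\to\Ext^d_H(\inth^r,k)$ is bijective.

(Cond2) $\Ext^d_H(T,k)=0$ for all simple left $H$-modules
$T\not\cong\inth^r$.

\smallskip

\noindent
Their main result \cite[Theorem 0.1]{LWZ} is that a noetherian affine PI
Hopf algebra is {\it regular}, that is, of finite global dimension, if
and only if it satisfies both. It is the PI case of
(a) $\Leftrightarrow$ (b) in the following theorem.

\begin{theorem}
\label{thm0.1}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra of injective
dimension $d$, for instance any noetherian affine PI Hopf algebra. The
following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is regular.
\item[(b)] $H$ satisfies \textup{(Cond1)} and \textup{(Cond2)}.
\item[(c)] The map $\Ext^d_H(\inth^r,\epsilon)$ is nonzero.
\end{enumerate}
\end{theorem}

In particular (Cond1) alone implies regularity. Whether this is so was
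asked in \cite[Question 3.6]{LWZ} and again in Goodearl's survey
\cite[Section 2]{Go}. We know of no earlier answer, and of no earlier
proof of (a) $\Leftrightarrow$ (b) other than the original one.

The hard direction in \cite{LWZ} is (b) $\Rightarrow$ (a). There one
shows by induction that $\Ext^d_H(-,k)$ is right exact on finite
dimensional modules. One then analyzes the minimal injective resolution
of $k$, whose terms are locally finite thanks to the PI hypothesis, and
finally passes from injective to projective dimension through a
dualizing complex. We replace all three steps by one observation
[Lemma \ref{lem2.1}]. Dualize a free resolution of $\inth^r$ and take
the cokernel in degree $d$. This module has projective dimension at most
$d$, and (c) makes $k$ a direct summand of it.

The equivalence (a) $\Leftrightarrow$ (c) has a known commutative
counterpart: a noetherian local ring $R$ with residue field $k$ is
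regular if and only if $\Ext_R(k,R)\to\Ext_R(k,k)$ is nonzero. See
Avramov and Iyengar \cite{AI}, who prove a more general statement by
means of stable cohomology.

The principal application in \cite{LWZ} concerns Gelfand-Kirillov
dimension (GK-dimension) one. It underlies the classification in
\cite{BZ,WLD}, and it also has a short proof. The integral order $io(H)$
and the integral quotient $H_{iq}$ are recalled in Section \ref{sec1}.

\begin{theorem}[{\cite[Theorems 0.2 and 7.1]{LWZ}}]
\label{thm0.2}
Suppose that the Hopf algebra $H$ is prime, regular, noetherian and
affine, and has GK-dimension one.
\begin{enumerate}
\item[(a)] $io(H)=\dim_k H_{iq}=\PIdeg(H)$.
\item[(b)] $H^{co\,H_{iq}}$ is an affine commutative domain, over which
$H$ is a finite left and right module.
\item[(c)] $H$ is unimodular if and only if $H_{iq}=k$. In that case $H$
is commutative, and $H\cong k[x]$ or $H\cong k[x^{\pm1}]$ if $k$ is
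algebraically closed.
\end{enumerate}
\end{theorem}

The original proof uses the structure theory of homologically
homogeneous PI rings, trace rings, localization at cliques, uniserial
injective hulls and a matrix description of a completion of $H$. In
Section \ref{sec3} we compute one associated graded ring directly and
read the theorem off from it. That section is not needed for Theorem
\ref{thm0.1}, and no result of \cite{LWZ} is used in either proof.

\section{Integrals and Winding Automorphisms}
\label{sec1}

We write $k$ also for the trivial $H$-bimodule, $(-)^*$ for the vector
space dual, and $M^\vee$ for the dual $\Hom_H(M,H)$ of a left or right
$H$-module $M$. Noetherian means left and right noetherian.

The Hopf algebra $H$ is {\it AS-Gorenstein} of injective dimension $d$
if, on the left and on the right, $H$ has injective dimension
$d<\infty$ and $\Ext^i_H(k,H)$ is zero for $i\neq d$ and $1$-dimensional
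for $i=d$. Wu and Zhang \cite[Theorems 0.1 and 0.2]{WZ} proved that
every noetherian affine PI Hopf algebra is AS-Gorenstein, with $d$ equal
to its GK-dimension. This is what makes (Cond1) and (Cond2) meaningful
for such algebras, here as in \cite{LWZ}. It has no other role in
Theorem \ref{thm0.1}.

From here on $H$ is noetherian and AS-Gorenstein of injective dimension
$d$. Following \cite{LWZ}, its {\it homological integrals} are the
$1$-dimensional modules
$$\inth^r=\Ext^d_{H^{\sf op}}(k_H,H_H)\quad\text{and}\quad
\inth^l=\Ext^d_H({}_Hk,{}_HH),$$
where we view the first as a left module and the second as a right
module. If $\inth^l\cong k$, then $H$ is {\it unimodular}. Let
$\chi:H\to k$ be the character of $\inth^r$. The {\it integral order}
$io(H)$ is the order of $\chi$ under convolution. The {\it integral
quotient} $H_{iq}$ is the quotient of $H$ by the largest Hopf ideal
inside $\ker\chi$.

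The coproduct enters the proof of Theorem \ref{thm0.1} only through two
standard facts. The first concerns the winding automorphism
$$\sigma(h)=\sum h_1\chi(h_2),\qquad
\sigma^{-1}(h)=\sum h_1\chi(S(h_2)).$$
Twisting by $\sigma$ is an autoequivalence of the category of left
$H$-modules. It preserves $H$ up to isomorphism, and it sends $k$ to
$\inth^r$ because $\epsilon\sigma=\chi$. So $\Ext^i_H(\inth^r,H)\cong
\Ext^i_H(k,H)$ as vector spaces, and therefore
\begin{equation}
\label{E1.0.1}
\Ext^i_H(\inth^r,H)=0\ \text{ for } i\neq d,\qquad
\dim_k\Ext^d_H(\inth^r,H)=1.
\tag{E1.0.1}
\end{equation}
The second fact, noted by Lorenz and Lorenz \cite[Section 2.4]{LL}, is
\begin{equation}
\label{E1.0.2}
\gldim H=\pdim k_H.
\tag{E1.0.2}
\end{equation}
Indeed, for any right module $M$ the diagonal module $M\otimes H$ is
free, by means of the bijection $m\otimes h\mapsto\sum mh_1\otimes h_2$.
Hence $M\otimes-$ turns a projective resolution of $k_H$ into one of $M$.

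\section{Maschke's Theorem}
\label{sec2}

Each direction of Theorem \ref{thm0.1} takes one lemma. Terms of
resolutions with negative index are zero, so the case $d=0$ is included.

\begin{lemma}
\label{lem2.1}
If $\Ext^d_H(\inth^r,\epsilon)\neq0$, then $\pdim k_H\le d$.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a resolution of $\inth^r$ by finitely generated free
left modules. Consider the right $H$-modules
$$C=\coker\big(P_{d-1}^\vee\to P_d^\vee\big),\qquad
D=\coker\big(\Hom_H(P_{d-1},k)\to\Hom_H(P_d,k)\big).$$
By \eqref{E1.0.1} the sequence
$$0\to P_0^\vee\to P_1^\vee\to\cdots\to P_d^\vee\to C\to0$$
is exact, so $\pdim C\le d$.

The classes of cocycles form submodules
$E:=\Ext^d_H(\inth^r,H)\subseteq C$ and $\Ext^d_H(\inth^r,k)\subseteq D$.
Composition with the bimodule map $\epsilon$ gives a right $H$-linear map
$\phi:C\to D$ that extends $\Ext^d_H(\inth^r,\epsilon)$. Thus
$\phi(E)\neq0$, and there is a $k$-linear functional $\lambda:D\to k$
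with $\lambda\phi(E)\neq0$. Since $H$ acts on $D$ through $\epsilon$,
the functional $\lambda$ is automatically $H$-linear. As $\dim_kE=1$,
the homomorphism $\lambda\phi:C\to k_H$ restricts to an isomorphism on
$E$. So $k_H$ is a direct summand of $C$, and $\pdim k_H\le d$.
\end{proof}

\begin{lemma}
\label{lem2.2}
If $H$ is regular, then $\gldim H=d$, and there are isomorphisms
$$\Tor_d^H(k,T)\cong\Hom_H(\inth^r,T),\qquad
\Ext^d_H(T,k)\cong\Hom_H(\inth^r,T)^*,$$
natural in the left $H$-module $T$.
\end{lemma}

\begin{proof}
The global dimension of a noetherian ring, when finite, equals its
injective dimension. So $k_H$ has a resolution $Q_\bullet$ of length $d$
by finitely generated projective modules, and
$Q_{d-1}^\vee\to Q_d^\vee\to\inth^r\to0$ is exact. Apply $\Hom_H(-,T)$
and use $\Hom_H(Q_i^\vee,T)\cong Q_i\otimes_HT$ to obtain
$$\Hom_H(\inth^r,T)\cong
\ker\big(Q_d\otimes_HT\to Q_{d-1}\otimes_HT\big)=\Tor_d^H(k,T).$$
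For the second isomorphism, apply the identity
$\Hom_H(-,k)=(k\otimes_H-)^*$ to a projective resolution of $T$. This
gives $\Ext^d_H(T,k)\cong\Tor_d^H(k,T)^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
(a) $\Rightarrow$ (b) By Lemma \ref{lem2.2}, $\Ext^d_H(T,k)$ vanishes
for simple $T\not\cong\inth^r$, which is (Cond2), and it is
$1$-dimensional for $T=\inth^r$. The map $\Ext^d_H(\inth^r,\epsilon)$ is
onto because $\Ext^{d+1}_H(\inth^r,\ker\epsilon)=0$. Its source is
$1$-dimensional by \eqref{E1.0.1}, so it is bijective.

(b) $\Rightarrow$ (c) The map is bijective and its source is nonzero.

(c) $\Rightarrow$ (a) Combine Lemma \ref{lem2.1} with \eqref{E1.0.2}.
\end{proof}

\begin{remark}
For $d=0$ one may take $P_0=H$, so that $C=H$. Lemma \ref{lem2.1} then
becomes the classical argument in which an integral splits the counit.
For $d>0$ the module $C$ is the transpose, in the sense of Auslander and
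Bridger \cite{AB}, of the $(d-1)$st syzygy of $\inth^r$. Lemma
\ref{lem2.2} is the top degree of the usual Poincar\'e duality argument
(compare \cite{BE}); the proof of (a) $\Rightarrow$ (b) in \cite{LWZ}
also rests on a duality of this kind.
\end{remark}

\section{Prime Regular Hopf Algebras of GK-dimension 1}
\label{sec3}

In this section

{\it $H$ is a prime, regular, noetherian, affine Hopf algebra of
GK-dimension one.}

\noindent
We use the following general facts from ring theory.
\begin{enumerate}
\item[(R1)] A prime affine algebra of GK-dimension one is a finite
module over its center $Z$, and $Z$ is an affine domain of dimension one
\cite{SSW}. Every nonzero ideal of a prime PI ring contains a nonzero
central element \cite[Section 13.6]{MR}. So every nonzero ideal of $H$
has finite codimension.
\item[(R2)] The PI degree of a prime PI ring is the least $p$ for which
the ring satisfies the standard identity $s_{2p}$. For a nonzero
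commutative ring $K$, the ring $M_n(K)$ satisfies $s_{2p}$ if and only
if $p\ge n$ \cite[Sections 13.3 and 13.6]{MR}.
\end{enumerate}
In particular $H$ is PI, so it is AS-Gorenstein with $d=1$ by \cite{WZ},
and $\gldim H=1$. Set
$$n=io(H),\qquad J=\bigcap_{i\in\mathbb Z}\ker\chi^i,\qquad
B=\{h\in H\mid\sigma(h)=h\}.$$
Note that $\sigma^i(h)=\sum h_1\chi^i(h_2)$, so that
$\chi^j\circ\sigma^i=\chi^{i+j}$. The first lemma is known
(\cite[Lemmas 4.4, 5.3 and 7.6]{LWZ}, \cite[Theorem 2.3]{BZ}), and the
use of the center in its proof follows \cite{BZ}.

\begin{lemma}
\label{lem3.1}
The order $n$ is finite, $H_{iq}=H/J\cong k^n$, and $H^{co\,H_{iq}}=B$.
\end{lemma}

\begin{proof}
A central element acts on $\Ext^1_{H^{\sf op}}(k,H)$ in the same way
through either argument, so $\chi=\epsilon$ on $Z$. Since $\sigma(Z)=Z$,
composing with $\sigma^i$ gives $\chi^{i+1}=\chi^i$ on $Z$. Thus all the
$\chi^i$ factor through $H/(Z\cap\ker\epsilon)H$. This algebra is finite
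dimensional and has only finitely many characters, so $n<\infty$.

Let $G=\langle\chi\rangle$. Evaluation is a Hopf algebra map
$\pi:H\to(kG)^*\cong k^n$ with kernel $J$, and it is onto by the Chinese
remainder theorem. A Hopf ideal killed by $\chi$ is killed by every
power of $\chi$, and so lies in $J$. Hence $H_{iq}=H/J$. Finally, the
coinvariance condition $\sum h_1\otimes\pi(h_2)=h\otimes1$, evaluated at
$\chi^i\in G$, reads $\sigma^i(h)=h$.
\end{proof}

Write $R=H/J=\bigoplus_{i\in\mathbb Z_n}ke_i$, where
$\chi^j(e_i)=\delta_{ij}$. The automorphism $\sigma$ satisfies
$\sigma^n=1$ and $\sigma(J)=J$. It therefore acts on
$\gr H=\bigoplus_{s\ge0}J^s/J^{s+1}$, and $\sigma(e_i)=e_{i-1}$.

The next lemma says that $\gr H$ is the path algebra of an oriented
$n$-cycle. This description, and the use of an invariant element $y$,
are due to Lu, Wu and Zhang \cite[Proposition 7.7]{LWZ}, who obtain them
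from the structure of the completion of $H$.

\begin{lemma}
\label{lem3.2}
There is an element $y\in B\cap J$ whose class $t\in J/J^2$ satisfies
$e_it=te_{i+1}$ for all $i$, and such that
$\{e_it^s\mid i\in\mathbb Z_n\}$ is a basis of $J^s/J^{s+1}$ for every
$s\ge0$. Moreover $\bigcap_sJ^s=0$.
\end{lemma}

\begin{proof}
Put $V=J/J^2$. Apply $k\otimes_H-$ to the sequence of bimodules
$0\to J\to H\to R\to0$. Since $k_H=e_0R$ and $\epsilon(J)=0$, this and
Lemma \ref{lem2.2} give isomorphisms of right modules
$$e_0V\cong k\otimes_HJ\cong\Tor_1^H(k,R)\cong
\Hom_H(\inth^r,R)\cong ke_1.$$
So $e_0V$ is spanned by one nonzero vector $v=e_0ve_1$. It follows that
$e_iV$ is spanned by $\sigma^{-i}(v)\in e_iVe_{i+1}$. Lift $v$ to
$w\in J$ and put $y=\sum_{i=0}^{n-1}\sigma^i(w)\in B\cap J$. Its class
$t$ satisfies $e_it=\sigma^{-i}(v)=te_{i+1}$. Hence $V=Rt=tR$ is free of
rank one over $R$ on each side, and $J^s/J^{s+1}=Rt^s$ for all $s$.

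Since $\gldim H=1$, the right module $J$ is projective, hence flat.
Therefore
$$J^{s+1}/J^{s+2}\cong J\otimes_H(J^s/J^{s+1})
\cong V\otimes_R(J^s/J^{s+1}).$$
By induction every $J^s/J^{s+1}$ has dimension $n$, so the spanning set
$\{e_it^s\}_i$ is a basis. In particular the ideal $\bigcap_sJ^s$ has
infinite codimension, and it is zero by (R1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
(a) By Lemma \ref{lem3.1}, $\dim_kH_{iq}=n$. Let $p=\PIdeg(H)$. The
identity $s_{2p}$ is multilinear, so it passes from $H$ to $\gr H$. By
Lemma \ref{lem3.2}, sending $e_it^s$ to the matrix unit $E_{i,i+s}$
(indices in $\mathbb Z_n$) defines an algebra map from $\gr H$ onto
$M_n(k)$. Thus $p\ge n$ by (R2).

Conversely, lift each $e_i$ to $a_i\in H$, and let $s\geq1$. By Lemma
\ref{lem3.2} the elements $a_iy^u$ with $0\le u<s$ form a basis of
$H/J^s$. So $H/J^s$ is a free right module of rank $n$ over its
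commutative subalgebra $K=k[y]/(y^s)$, and left multiplication embeds
$H/J^s$ in $M_n(K)$. By (R2), all values of $s_{2n}$ on $H$ lie in
$\bigcap_sJ^s=0$. Thus $p\le n$.

(b) Since $\sigma(e_it^s)=e_{i-1}t^s$, the $\sigma$-invariants in
$J^s/J^{s+1}$ are the scalar multiples of $t^s$. Hence
$$B\cap J^s=ky^s+(B\cap J^{s+1})\quad\text{for all } s\ge 0.$$
By induction $B\subseteq k[y]+J^s$ for every $s$. So all commutators of
elements of $B$ lie in $\bigcap_sJ^s=0$, and $B$ is commutative. Each
nonzero element of $B$ has a leading term $ct^s\in\gr H$ with
$c\in k^\times$. A product of two such terms is nonzero, so $B$ is a
domain.

For the finiteness assertions we repeat Brown's argument from
\cite[Proposition 7.7(g)]{LWZ}. By Noether's theorem on invariants of
finite groups \cite[Theorem 1.3.1]{Be}, the fixed ring $Z^\sigma$ is
affine and $Z$ is a finite module over it. By (R1), $H$ is then a finite
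$Z^\sigma$-module, and so is its submodule $B$. As
$Z^\sigma\subseteq B$, the algebra $B$ is affine and $H$ is finite over
$B$ on both sides.

(c) Since $\gldim H=1$, we have $\Ext^1_H(k,k)\cong\inth^l\otimes_Hk$,
which is nonzero exactly when $H$ is unimodular. By Lemma \ref{lem2.2}
the same space is nonzero exactly when $\chi=\epsilon$, that is, when
$H_{iq}=k$. In this case $H=B$ is an affine commutative domain by (b).
If $k$ is algebraically closed, then $H$ is the coordinate ring of a
connected linear algebraic group of dimension one. Such a group is
$\mathbb G_a$ or $\mathbb G_m$ \cite[Theorem 20.5]{Hu}, so
$H\cong k[x]$ or $H\cong k[x^{\pm1}]$.
\end{proof}

\end{document}
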